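\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A trace formula for qKZ solutions modulo an integer]
{A trace formula for solutions of the $\slt$ qKZ equations modulo an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{qKZ equations, master polynomials, difference integrals, twisted traces}
\subjclass[2020]{11D79 (12H25, 33C70, 81R50)}

\begin{abstract}
Mukhin and Varchenko constructed polynomial solutions of the rational $\slt$ qKZ equations modulo any integer $N$ coprime to the step. We give a short self-contained proof of their theorem.

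We write each solution as a twisted trace of a product of $n$ binomials. The trace obeys two rules. These reduce the symmetric qKZ equations and the singular vector condition to computations with one or two binomials.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Knizhnik--Zamolodchikov (qKZ) equations are linear difference equations whose coefficients are products of $R$-matrices. Their complex solutions are given by hypergeometric integrals, see \cite{TV1}. For the differential KZ equations, Schechtman and Varchenko \cite{SV} found that such integrals have polynomial counterparts modulo a prime.

In \cite{MV1} Mukhin and Varchenko treated the rational $\slt$ qKZ equations with integer step $\ka$ modulo any integer $N$ coprime to $\ka$. They multiply a master polynomial by a vector of weight functions and apply a difference integral in auxiliary variables $t_1,\dots,t_l$. Their main theorem, \cite[Theorem 5.1]{MV1}, says that modulo $N$ the resulting polynomial $f_r(z_1,\dots,z_n)$ solves the symmetric qKZ equations and is a singular vector. In this paper we give a simpler proof of that theorem, for all $N,\ka,n,l,r$.

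\smallskip

The proof rests on the formula
\begin{equation}\label{intro}
f_r=\tr\big((\one+x_1u_1)*\dots*(\one+x_nu_n)\big).
\end{equation}
Here the variables $x_a$ label the tensor factors, each $u_a$ is an explicit polynomial in one auxiliary variable $y$, and $*$ is the product in the tensor algebra of such polynomials. The linear functional $\tr$ absorbs the integral, the symmetrization, and the factors of the master polynomial that do not contain $z$. A reflection symmetry of these factors modulo $N$ gives two rules:
\begin{enumerate}
\item[(i)] under the trace, a leftmost factor $p(y)$ may be moved to the right end, where it becomes $p(y-\ka)$;
\item[(ii)] under the trace, $(yp)*p$ may be replaced by $p*((y+1)p)$.
\end{enumerate}
Rule (ii), applied to two neighboring binomials, gives the first $n-1$ symmetric qKZ equations. Rule (i) gives the last one. By rule (ii), the raising operator turns the product in \eqref{intro} into a telescoping sum, and the two surviving terms cancel by rule (i).

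The proof in \cite{MV1} works with the $l!$ summands of each of the $\binom nl$ coordinates. It has three cases for the first $n-1$ equations and two for the last one, and it takes the singular vector property from \cite[Lemma 2.21]{TV1}. After \eqref{intro} and the two rules are established, our argument has no cases, rational functions, or sums over permutations, and it proves the singular vector property in a few lines. Among later papers, \cite{MV2} describes all solutions for the first nontrivial family of the equations in characteristic $p$, and \cite{TV2} constructs solutions in characteristic $p>2$ from a quoted integral representation. We know of no earlier proof for general $N$ and $l$ other than that of \cite{MV1}.

\smallskip

No outside result is used below, but several ideas are borrowed. The shift of a single integration variable, which underlies rule (i), is the device used for the last equation in \cite{MV1}. Weight functions are known to be shuffle products, see \cite{TV1} and \cite[Section 5.5]{K}, and rule (ii) is a form of Drinfeld's quadratic relation in the Yangian \cite{D}. Skew-symmetrized weight functions and a counterpart of our identity \eqref{tele} appear in \cite[Section 3, Lemma 3.5]{NPT}. Solving qKZ equations by twisted traces is a standard method, see \cite{JM,CGW}, and the telescoping is modeled on the matrix product ansatz of \cite{DEHP}. Our contribution is to recognize the difference integral of \cite{MV1} as such a trace and to derive the whole theorem from the two rules.

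\smallskip

Section \ref{sec eq} sets up the equations. In Section \ref{sec tr} we introduce the trace and prove the two rules. In Section \ref{sec U} we recall the definition of $f_r$ and obtain \eqref{intro}. The theorem is stated and proved in Section \ref{sec main}. Appendix \ref{app}, which is not needed for the proof, explains a misprint in the symmetrization formula of \cite{MV1}.

\section{The qKZ equations modulo $N$}\label{sec eq}

\subsection{Notations}
Fix coprime integers $N>1$ and $\ka$, integers $n>1$ and $1\le l\le n$, and positive integers $k,k'$ with
\[
\ka k\equiv-1,\qquad \ka k'\equiv 2\pmod N.
\]
The least such $k,k'$ are used in \cite{MV1}, but any choice will do. Put $A=(\Z/N\Z)[z_1,\dots,z_n]$.

Let $V$ be the vector representation of $\slt$, with basis $v_1,v_2$ on which the raising operator acts by $ev_1=0$, $ev_2=v_1$. For $I\subset\{1,\dots,n\}$ let $v_I\in V^{\otimes n}$ have $v_2$ in the positions from $I$ and $v_1$ elsewhere. We identify $v_I$ with the monomial $\prod_{a\in I}x_a$ in commuting variables $x_1,\dots,x_n$. Then
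\[
e=\partial/\partial x_1+\dots+\partial/\partial x_n,
\]
the flip $P^{(a,b)}$ of two tensor factors interchanges $x_a$ and $x_b$, and $P^{(\mu)}=P^{(1,2)}\cdots P^{(n-1,n)}$ is the substitution $x_1\mapsto x_2\mapsto\dots\mapsto x_n\mapsto x_1$.

\subsection{The symmetric equations}
Let $R^{(a,b)}(u)=(u-P^{(a,b)})/(u-1)$. The \emph{symmetric qKZ equations} for a $V^{\otimes n}$-valued function $f(z)$ are
\begin{align}
f(z_1,\dots,z_{a+1},z_a,\dots,z_n)&=P^{(a,a+1)}R^{(a,a+1)}(z_a-z_{a+1})f(z),\qquad 1\le a<n,\label{exch}\\
f(z_1-\ka,z_2,\dots,z_n)&=P^{(\mu)}f(z_2,\dots,z_n,z_1).\label{cyc}
\end{align}
A polynomial solution modulo $N$ is a solution with coordinates in $A$. The denominator $z_a-z_{a+1}-1$ in \eqref{exch} is not a zero divisor in $A$, so it may be cleared.

\begin{rem}
The usual qKZ equations follow in the standard way. For a permutation $\sigma$, written as the word $\sigma(1)\dots\sigma(n)$, let $f^\sigma$ be $f$ with each pair $(z_i,x_i)$ replaced by $(z_{\sigma(i)},x_{\sigma(i)})$. By \eqref{exch}, changing adjacent letters $ab$ to $ba$ multiplies $f^\sigma$ by $R^{(a,b)}(z_a-z_b)$. By \eqref{cyc}, $f^\sigma$ is unchanged if the last letter $a$ is moved to the front and then $z_a$ is replaced by $z_a-\ka$. Carrying $a$ once around the word $1\dots n$ gives
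\begin{align*}
f(\dots,z_a-\ka,\dots)={}&R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\\
&\times R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1})f(z).
\end{align*}
\end{rem}

\section{Difference integrals and the trace}\label{sec tr}

\subsection{Pochhammer polynomials}
Put $[y]_m=\prod_{j=0}^{m-1}(y-j\ka)$ for $m\ge0$. Then
\begin{equation}\label{poch}
[y]_{m+1}=y\,[y-\ka]_m=(y-m\ka)\,[y]_m .
\end{equation}
Let $\omega(y)=[y+1]_{k'}$ and $\eps=(-1)^{k'}$. Modulo $N$ we have
\begin{equation}\label{refl}
\omega(y-\ka)=\eps\,\omega(-y),\qquad (y-1)\,\omega(y)=\eps\,(y+1)\,\omega(-y).
\end{equation}
Indeed, the factors of $\omega(y-\ka)$, read backwards, are $y+1-(k'-j)\ka\equiv-(-y+1-j\ka)$ for $0\le j<k'$. This is the first identity. The second follows from it, since \eqref{poch} gives $(y-1)\,\omega(y)\equiv(y+1)\,\omega(y-\ka)$.

\subsection{Difference $r$-integrals}
Fix $r=(r_1,\dots,r_l)\in\Z_{\ge0}^l$ and put
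\[
N_r=N/\gcd(N,r_1+1,\dots,r_l+1).
\]
A polynomial $G(t_1,\dots,t_l)$ over $\Z[z]$ or $A$ has a unique expansion $G=\sum_m c_m[t_1]_{m_1}\cdots[t_l]_{m_l}$. Following \cite{MV1}, its \emph{difference $r$-integral} is $\{G\}_r=N_rc_r$.

\begin{lem}\label{stokes}
Modulo $N$, the integral $\{G\}_r$ is invariant under each shift $t_i\mapsto t_i\pm\ka$.
\end{lem}

\begin{proof}
By \eqref{poch}, $[y+\ka]_{m+1}-[y]_{m+1}=(m+1)\ka\,[y]_m$. So the shift $t_i\mapsto t_i+\ka$ changes $c_r$ by a multiple of $r_i+1$, and $N$ divides $N_r(r_i+1)$. The other shift is its inverse.
\end{proof}

\subsection{The trace}
Let $T=\bigoplus_{m\ge0}T_m$ be the tensor algebra of the $A$-module $T_1=A[y]$, with product $*$ and unit $\one\in T_0$. We identify $T_m$ with $A[t_1,\dots,t_m]$ by
\[
p_1*\dots*p_m=p_1(t_1)\cdots p_m(t_m).
\]
Products written without $*$ are ordinary products of polynomials. We write $X\sim Y$ if $X-Y$ belongs to the two-sided ideal of $(T,*)$ generated by the elements
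\begin{equation}\label{rel}
(yp)*p-p*((y+1)p)=(t_1-t_2-1)\,p(t_1)\,p(t_2),\qquad p\in T_1.
\end{equation}

For $\tau\in S_l$ and $G\in T_l$, let $|\tau|$ be the number of inversions and let $\tau G=G(t_{\tau(1)},\dots,t_{\tau(l)})$. Put
\[
\Delta=\prod_{1\le i<j\le l}\omega(t_i-t_j),\qquad
\langle G\rangle=\sum_{\tau\in S_l}\eps^{|\tau|}\{\tau G\}_r,\qquad
\tr G=\langle\Delta G\rangle .
\]
Set $\tr=0$ on $T_m$ for $m\ne l$. This defines an $A$-linear map $\tr:T\to A$.

\begin{prop}\label{rules}
Let $p\in T_1$ and $X,Y\in T$.
\begin{enumerate}
\item[(i)] We have $\tr\big(p(y)*X\big)=\tr\big(X*p(y-\ka)\big)$.
\item[(ii)] If $X\sim Y$, then $\tr X=\tr Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $X\in T_{l-1}$. Put $G=\Delta\cdot(p(y)*X)$ and $H=\Delta\cdot(X*p(y-\ka))$. By \eqref{refl}, the shift $t_1\mapsto t_1-\ka$ turns each of the $l-1$ factors $\omega(t_1-t_j)$ of $\Delta$ into $\eps\,\omega(t_j-t_1)$. Hence
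\[
G(t_1-\ka,t_2,\dots,t_l)=\eps^{l-1}H(t_2,\dots,t_l,t_1).
\]
Apply $\langle\,\cdot\,\rangle$. The left side gives $\langle G\rangle$ by Lemma \ref{stokes}. The right side gives $\langle H\rangle$, because $\tau\mapsto\eps^{|\tau|}$ is a character of $S_l$ whose value on an $l$-cycle is $\eps^{l-1}$.

(ii) The ideal is graded, and its part in $T_l$ is spanned by polynomials of the form $G=(t_i-t_{i+1}-1)H$ with $H$ invariant under the transposition $s=(i,i+1)$. For such $G$, the product $\Delta G$ is $(t_i-t_{i+1}-1)\,\omega(t_i-t_{i+1})$ times an $s$-invariant polynomial. The second identity in \eqref{refl} gives $s(\Delta G)=-\eps\,\Delta G$. Thus the terms of $\langle\Delta G\rangle$ indexed by $\tau$ and $\tau s$ cancel.
\end{proof}

We adjoin $x_1,\dots,x_n$ to $T$ as central variables and extend $\tr$ and $\sim$ coefficientwise. Since $\Delta$ contains neither $z$ nor $x$, the trace commutes with shifts and permutations of the $z_a$, with permutations of the $x_a$, and with $e$.

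\section{Master polynomial and weight functions}\label{sec U}

\subsection{The polynomials $f_r$}
The master polynomial of \cite{MV1} is
\[
\Phi(t,z)=\prod_{i=1}^l\prod_{a=1}^n[t_i-z_a]_k\prod_{1\le i<j\le l}[t_i-t_j+1]_{k'} .
\]
The weight function of a set $I=\{a_1<\dots<a_l\}$ is
\begin{equation}\label{weight}
w_I(t,z)=\sum_{\tau\in S_l}\ \prod_{i=1}^l g_{a_i}(t_{\tau(i)})
\prod_{\substack{i<j\\ \tau(i)>\tau(j)}}
\frac{t_{\tau(j)}-t_{\tau(i)}+1-\ka k'}{t_{\tau(j)}-t_{\tau(i)}+1},
\end{equation}
where
\[
g_a(y)=\frac1{y-z_a}\prod_{b<a}\frac{y-z_b-\ka k}{y-z_b}.
\]
See Appendix \ref{app} about the subscripts in the last product of \eqref{weight}. Finally,
\begin{equation}\label{fr}
U(t,z)=\sum_{|I|=l}\Phi(t,z)\,w_I(t,z)\,v_I,\qquad f_r(z)=\{U(t,z)\}_r .
\end{equation}

\subsection{The trace formula}
For $a=1,\dots,n$ put
\begin{equation}\label{u}
u_a(y)=\prod_{b<a}[y-z_b-\ka]_k\cdot[y-z_a-\ka]_{k-1}\cdot\prod_{b>a}[y-z_b]_k .
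\end{equation}
We view $u_a$ as an element of $T_1$ and set
\[
L_a=\one+x_au_a,\qquad L=L_1*\dots*L_n .
\]

\begin{lem}\label{formula}
The coordinates of $U$ lie in $\Z[t,z]$, and $f_r=\tr L$ modulo $N$.
\end{lem}

\begin{proof}
Multiply the summand of \eqref{weight} indexed by $\tau$ by $\Phi$. By \eqref{poch}, over $\Z$ we have
\[
g_a(y)\prod_{b=1}^n[y-z_b]_k=u_a(y),\qquad
\omega(y)\,\frac{y+1-\ka k'}{y+1}=\omega(y-\ka).
\]
So the result is $\prod_iu_{a_i}(t_{\tau(i)})$ times one factor for each pair $i<j$. This factor is $\omega(t_{\tau(i)}-t_{\tau(j)})$ if $\tau(i)<\tau(j)$, and $\omega(t_{\tau(j)}-t_{\tau(i)}-\ka)$ otherwise. In particular, the result lies in $\Z[t,z]$. By \eqref{refl}, a factor of the second kind equals $\eps\,\omega(t_{\tau(i)}-t_{\tau(j)})$ modulo $N$. Therefore, modulo $N$,
\[
\Phi\,w_I=\sum_{\tau\in S_l}\eps^{|\tau|}\,\tau\big(\Delta\cdot(u_{a_1}*\dots*u_{a_l})\big),
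\qquad
\{\Phi\,w_I\}_r=\tr(u_{a_1}*\dots*u_{a_l}).
\]
The last expression is the coefficient of $x_{a_1}\cdots x_{a_l}$ in $\tr L$, and $\tr L$ contains only squarefree monomials of degree $l$ in $x$.
\end{proof}

\section{The main theorem}\label{sec main}

\subsection{The statement}

\begin{thm}[{\cite[Theorem 5.1]{MV1}}]\label{main}
For every $r\in\Z_{\ge0}^l$, the vector $f_r(z)$ in \eqref{fr} has coordinates in $\Z[z]$. Modulo $N$, it satisfies the symmetric qKZ equations \eqref{exch}, \eqref{cyc} and the condition $ef_r=0$.
\end{thm}

The first assertion follows from Lemma \ref{formula}. For the others we work modulo $N$, where $f_r=\tr L$ and, by \eqref{poch},
\begin{equation}\label{ends}
[y]_k=y\,[y-\ka]_{k-1},\qquad [y-\ka]_k=(y+1)\,[y-\ka]_{k-1}.
\end{equation}

\subsection{The first $n-1$ equations}
Fix $a<n$. Put $\zeta=z_a-z_{a+1}$ and $P=P^{(a,a+1)}$, and let a prime denote the interchange of $z_a$ and $z_{a+1}$. Since $PR^{(a,a+1)}(\zeta)=1+\frac{\zeta}{\zeta-1}(P-1)$, equation \eqref{exch} reads
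\begin{equation}\label{exch2}
(\zeta-1)(f'-f)=\zeta\,(P-1)f .
\end{equation}
By \eqref{u} and \eqref{ends}, there is a polynomial $c=c'\in T_1$ such that
\[
u_a=(y-z_{a+1})\,c,\qquad u_{a+1}=(y-z_a+1)\,c.
\]
Hence $u_a'=u_a-\zeta c$, \ $u_{a+1}'=u_{a+1}+\zeta c$, \ $u_a-u_{a+1}=(\zeta-1)c$, and
\[
u_a'*u_{a+1}'-u_a*u_{a+1}=\zeta\,(t_1-t_2-1)\,c(t_1)\,c(t_2)\sim0 .
\]
For $M=L_a*L_{a+1}=\one+x_au_a+x_{a+1}u_{a+1}+x_ax_{a+1}\,u_a*u_{a+1}$ we obtain
\[
M'-M\sim\zeta\,(x_{a+1}-x_a)\,c,\qquad (P-1)M=(\zeta-1)(x_{a+1}-x_a)\,c .
\]
Thus $(\zeta-1)(M'-M)\sim\zeta\,(P-1)M$. The other factors of $L$ are unchanged by the prime and by $P$, so the same relation holds for $L$. Its trace is \eqref{exch2}, by Proposition \ref{rules}(ii).

\subsection{The $n$-th equation}
Let $\tilde u_a$ and $\hat u_a$ denote $u_a$ with $z$ replaced by $(z_1-\ka,z_2,\dots,z_n)$ and by $(z_2,\dots,z_n,z_1)$, respectively. For $a>1$ we have $\tilde u_a=\hat u_{a-1}$, since both arise from \eqref{u} by changing the factor $[y-z_1-\ka]_k$ to $[y-z_1]_k$. Also
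\[
\tilde u_1(y-\ka)=[y-z_1-\ka]_{k-1}\prod_{b>1}[y-z_b-\ka]_k=\hat u_n(y).
\]
Now Proposition \ref{rules}(i) gives \eqref{cyc}:
\begin{align*}
f_r(z_1-\ka,z_2,\dots,z_n)
&=\tr\big((\one+x_1\tilde u_1)*(\one+x_2\hat u_1)*\dots*(\one+x_n\hat u_{n-1})\big)\\
&=\tr\big((\one+x_2\hat u_1)*\dots*(\one+x_n\hat u_{n-1})*(\one+x_1\hat u_n)\big)\\
&=P^{(\mu)}f_r(z_2,\dots,z_n,z_1).
\end{align*}

\subsection{The vectors $f_r$ are singular modulo $N$}
For $a=0,\dots,n$ put
\[
Q_a(y)=\prod_{b\le a}[y-z_b-\ka]_k\prod_{b>a}[y-z_b]_k\in T_1 .
\]
By \eqref{ends}, $Q_{a-1}=(y-z_a)\,u_a$ and $Q_a=(y-z_a+1)\,u_a$ for $1\le a\le n$. Therefore
\[
L_a*Q_a-Q_{a-1}*L_a=u_a-x_a\,(t_1-t_2-1)\,u_a(t_1)\,u_a(t_2)\sim u_a=\frac{\partial L_a}{\partial x_a}.
\]
Insert this in $eL=\sum_aL_1*\dots*\frac{\partial L_a}{\partial x_a}*\dots*L_n$. The sum telescopes to
\begin{equation}\label{tele}
eL\sim L*Q_n-Q_0*L .
\end{equation}
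Since $Q_n(y)=Q_0(y-\ka)$, Proposition \ref{rules} gives $ef_r=\tr(eL)=0$. Theorem \ref{main} is proved. \qed

\subsection{Example}
Let $l=2$. Since $u_a=Q_a-Q_{a-1}$, the coefficient of $x_b$ in $ef_r$ is
\[
\sum_{a<b}\tr(u_a*u_b)+\sum_{a>b}\tr(u_b*u_a)
=\tr\big((Q_{b-1}-Q_0)*u_b+u_b*(Q_n-Q_b)\big).
\]
The terms with $Q_{b-1}$ and $Q_b$ cancel by rule (ii), and those with $Q_0$ and $Q_n$ cancel by rule (i).

\appendix

\section{The symmetrization convention}\label{app}

In Section 4.2 of the arXiv version of \cite{MV1}, the last product of \eqref{weight} is printed with $t_i-t_j$ in place of $t_{\tau(j)}-t_{\tau(i)}$. The two products coincide when $\tau$ is an involution, and so always for $l\le2$. The rule is stated there to be an action of $S_l$ modulo $N$, and this forces our reading. Indeed, an action is determined by the adjacent transpositions, and the proof of Lemma \ref{formula} shows that our rule is the action $G\mapsto\eps^{|\tau|}\Delta^{-1}\tau(\Delta G)$. Up to a common factor and modulo $N$, it also gives the usual weight functions, as in \cite[Section 4.5]{TV2}.

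With the printed subscripts the theorem would fail. Take $N=n=l=3$, $\ka=2$, $k=k'=1$, $r=(2,2,2)$, and $z=0$. Modulo $3$ we have $u_1=y^2$, $u_2=y(y+1)$, $u_3=(y+1)^2$. Our $U$ is skew-symmetric in $t$, so its integral is zero. The printed subscripts would add
\[
(t_1-t_3-1)(t_1+t_2+t_3)\,(u_3*u_1*u_2-u_2*u_3*u_1)
\]
to the only coordinate of $U$. Modulo $3$, the coefficient of $[y]_2$ in $y^m$ is $1$ for $m=2,4$ and $0$ for $m=0,1,3$. The added term therefore has integral $1-2=-1$, and the vector $-x_1x_2x_3$ is not singular.

\begin{thebibliography}{DEHP}

\bibitem[CGW]{CGW} L.~Cantini, J.~de Gier, M.~Wheeler, \emph{Matrix product formula for Macdonald polynomials}, J. Phys. A \textbf{48} (2015), 384001; arXiv:1505.00287.

\bibitem[DEHP]{DEHP} B.~Derrida, M.~R.~Evans, V.~Hakim, V.~Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A \textbf{26} (1993), 1493--1517.

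\bibitem[D]{D} V.~Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[JM]{JM} M.~Jimbo, T.~Miwa, \emph{Algebraic analysis of solvable lattice models}, CBMS Regional Conf. Ser. in Math. \textbf{85}, Amer. Math. Soc., 1995.

\bibitem[K]{K} H.~Konno, \emph{Elliptic weight functions and elliptic $q$-KZ equation}, arXiv:1706.07630.

\bibitem[MV1]{MV1} E.~Mukhin, A.~Varchenko, \emph{Solutions of the $\slt$ qKZ equations modulo an integer}, J. Lond. Math. Soc. \textbf{109} (2024), e12884; arXiv:2208.09721. We refer to the arXiv version.

\bibitem[MV2]{MV2} E.~Mukhin, A.~Varchenko, \emph{Finding all solutions of qKZ equations in characteristic $p$}, SIGMA \textbf{22} (2026), 001; arXiv:2503.06326.

\bibitem[NPT]{NPT} A.~Nakayashiki, S.~Pakuliak, V.~Tarasov, \emph{On solutions of the KZ and qKZ equations at level zero}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{71} (1999), 459--496; arXiv:q-alg/9712002.

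\bibitem[SV]{SV} V.~Schechtman, A.~Varchenko, \emph{Solutions of KZ differential equations modulo $p$}, Ramanujan J. \textbf{48} (2019), 655--683.

\bibitem[TV1]{TV1} V.~Tarasov, A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions as a bridge between Yangians and quantum affine algebras}, Invent. Math. \textbf{128} (1997), 501--588.

\bibitem[TV2]{TV2} V.~Tarasov, A.~Varchenko, \emph{Eigenvectors of $p$-curvature for geometric difference equations}, arXiv:2609.21090.

\end{thebibliography}

\end{document}
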